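\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\Pro}{\mathbb P}
\newcommand{\Li}{\mathrm{Li}}
\newcommand{\Po}{\mathcal P}
\newcommand{\Ho}{\mathcal H}
\newcommand{\U}{\mathcal U}
\newcommand{\Ulog}{\mathcal U_{\log}}
\newcommand{\Ualg}{\mathcal U_{\mathrm{alg}}}
\newcommand{\Usm}{\mathcal U_{\infty}}
\newcommand{\Tr}{\mathcal T}
\newcommand{\kk}{\mathbf k}
\newcommand{\Real}{\mathrm{Re}\,}
\newcommand{\Imag}{\mathrm{Im}\,}

\title{Multiple Schottky Polylogarithms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Brown and Levin showed that the iterated integrals on a punctured elliptic curve are obtained by averaging multiple polylogarithms over the group $q^{\Z}$. We prove this in every genus, for every Schottky group, and on all configuration spaces. The averages have polynomial weights and are summed by analytic continuation in a parameter which counts word length. No hypothesis on the limit set is needed, although ordinary summation by length can diverge. The averages generate exactly the holomorphic functions with unipotent monodromy and logarithmic singularities. All iterated integrals, and all periods of the unipotent fundamental groupoid over a field of definition, are expressed through them.
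\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation}
Brown and Levin \cite{BL} discovered that the iterated integrals on a punctured elliptic curve $\C^\times/q^{\Z}$ come from genus zero. They are obtained by averaging, over the group $q^{\Z}$, the multiple polylogarithms
\begin{equation}\label{Li}
\Li_{n_1,\ldots,n_r}(x_1,\ldots,x_r)=\sum_{0<k_1<\cdots<k_r}\frac{x_1^{k_1}\cdots x_r^{k_r}}{k_1^{n_1}\cdots k_r^{n_r}}\ .
\end{equation}
Our aim is to remove the restriction on the genus.

By Koebe's retrosection theorem, every compact Riemann surface $X$ of genus $g\geq1$ is the quotient $\Omega/\Gamma$ of a domain $\Omega\subset\Pro^1$ by a Schottky group $\Gamma$, which is free of rank $g$. Let $\Sigma\subset X$ be finite and non-empty, let $Y=X\setminus\Sigma$, and let $M_n$ be the configuration space of $n$ distinct ordered points on $Y$. When $g=1$ and $\Sigma$ is a point, this is the space $\mathcal E^{(n)}$ of \cite{BL}. We show that all iterated integrals on $M_n$ are obtained by averaging (\ref{Li}) over $\Gamma$. Nothing is assumed about $X$ or about the choice of $\Gamma$.

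\subsection{The rational and elliptic cases}
In genus zero it is convenient to write (\ref{Li}) in terms of the hyperlogarithms
\begin{equation}\label{Ldef}
L(a_1,\ldots,a_r;z)=\int_0^z\frac{dt}{t-a_1}\,L(a_2,\ldots,a_r;t)\ .
\end{equation}
The iterated integrals on $\mathfrak M_{0,n+3}$ have a basis consisting of products of $n$ hyperlogarithms, the $k$-th of which has argument $z_k$ and letters in $\{0,1,z_1,\ldots,z_{k-1}\}$ \cite{Br}.

In genus one, each variable of a multiple polylogarithm is multiplied by $q^{m_i}$, and the results are summed with weights $v_1^{m_1}\cdots v_r^{m_r}$. The sum has poles through the point $v_1=\cdots=v_r=1$, which have to be removed before it is expanded there. The comparison theorem \cite[\S10.4]{BL} says that the functions so obtained, together with $\log|z|/\log|q|$, generate the iterated integrals on a punctured elliptic curve with a finite basepoint. The extension to tangential basepoints and to $\mathcal E^{(n)}$ is indicated in \cite[\S10.5]{BL}.

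\subsection{The general case}
Choose the coordinate so that $0\in\Omega$ lies over a point of $\Sigma$. For $g\geq2$ the group $\Gamma$ has no fixed point on $\Pro^1$. We therefore extend (\ref{Ldef}) multilinearly to divisors, and average over the translates of divisors $D_i$ of degree zero. The Taylor coefficients of $v^m$ at $v=1$ are polynomials in $m$. They are replaced by polynomial functions $P_i$ on the free group $\Gamma$, in the sense of \S\ref{sectunip}. This leads to the series
\begin{equation}\label{average}
\sum_{\gamma_1,\ldots,\gamma_r\in\Gamma}u^{|\gamma_1|+\cdots+|\gamma_r|}\,P_1(\gamma_1)\cdots P_r(\gamma_r)\,L(\gamma_1D_1,\ldots,\gamma_rD_r;z)\ ,
\end{equation}
where $|\gamma|$ is the word length. We want to set $u=1$. Already for $r=1$ and $P_1=1$ this gives the integral of a Poincar\'e series of weight two, which need not converge absolutely \cite{Ak}. Our results are as follows.

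\smallskip
(A) \emph{The averages always exist} (theorem \ref{thmconv}). For every Schottky group, (\ref{average}) extends meromorphically to $u\in\C$ and has no pole on $[-1,1]$. Its value at $u=1$ does not depend on the generators, and we call it a \emph{multiple Schottky polylogarithm}. If the generators pair round circles, the series converges at $u=1$ when summed by length. For general Schottky groups this last statement is false (proposition \ref{propdiv}).

\smallskip
(B) \emph{We determine exactly which functions are obtained} (corollary \ref{corlog}). Let $\Ho_n$ be the $\Q$-span of the products of $n$ such averages, the $k$-th of which has argument $z_k$ and divisors lying over $\Sigma$ and the images of $z_1,\ldots,z_{k-1}$. Then
\[
\Ho_n\otimes_\Q\C=\left\{\begin{array}{c}\text{multivalued holomorphic functions on $M_n$ with unipotent}\\ \text{monodromy and at most logarithmic singularities}\end{array}\right\}.
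\]
In particular this algebra does not depend on the uniformization. Moreover $\Ho_n$ has an explicit basis, and is a bar construction over $\Q$ (corollary \ref{corbar}).

\smallskip
(C) \emph{They give all iterated integrals} (theorem \ref{thmall}). Every homotopy invariant iterated integral of algebraic (resp.\ smooth) one-forms on $M_n$ is a polynomial in the elements of $\Ho_n$ and the first derivatives of the averaged logarithms, with algebraic (resp.\ smooth) functions on $M_n$ as coefficients.

\smallskip
(D) \emph{They give all periods} (theorem \ref{thmperiods}). If $X$ and the points of $\Sigma$ are defined over $\kk\subset\C$, the periods of the unipotent fundamental groupoid of $M_n$ lie in the field generated over $\kk$ by the Taylor coefficients of the averages at the basepoints. For $n=1$, with tangential basepoints included, the two fields are equal. This concerns the algebraic de Rham structure, which differs from the rational structure used in \cite{BL} (see \S1.3 there).

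\subsection{Plan of the paper}
Notations are fixed in \S2. In \S3 we average differential forms by means of a transfer operator, and construct the divergent example. In \S4 we define the multiple Schottky polylogarithms and compute their differentials. The comparison theorem, which implies (B), (C) and (D), is proved in \S5.

\subsection{Related work}
Polylogarithms in higher genus have been defined as iterated integrals of the meromorphic flat connection of Enriquez \cite{En}, and of the smooth one of D'Hoker, Hidding and Schlotterer \cite{DHS}. The two are compared in \cite{DESZ}, and in several variables in \cite{DS2}. Enriquez and Zerbini \cite{EZ} characterize the algebraic iterated integrals on an affine curve by monodromy and growth. Ichikawa \cite{Ic} expands higher genus polylogarithms near degenerate curves.

The closest work is that of Baune, Broedel, Im, Lisitsyn and Zerbini \cite{BBILZ}, continued in \cite{BBIJM}. Following Bernard \cite{Be}, they write Enriquez's kernels as weighted Poincar\'e series, under a convergence assumption which they verify for real hyperelliptic curves. Under that assumption, a version of (C) for a once-punctured curve can be assembled from \cite{BBILZ} and \cite{DESZ}. The point of the present paper is that no such assumption is needed, in any number of variables.

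Several of our tools are familiar. Transfer operators of Schottky groups are used for zeta functions in \cite{GLZ}. Mityushev \cite{Mi} proved the uniform convergence of the unweighted Poincar\'e series attached to a circular domain, and lemma \ref{lemenergy} is an area argument of the kind which underlies the Grunsky inequalities. Proposition \ref{propfay} is a form of the Fay identities of \cite{DS1,BBILM}, which we reprove with the rationality that we need. The induction along the fibrations $M_n\to M_{n-1}$ follows \cite{Br,BL}.

\section{Preliminaries}

\subsection{Multiple polylogarithms}\label{sectpoly}
Let $p$ be a path from $0$ to $z$ which starts along the positive real axis. Let $\omega_1,\ldots,\omega_r$ be one-forms which are holomorphic along $p$, except for at most a simple pole at its initial point. Define $\int_p\omega_1\ldots\omega_r$ to be $1$ if $r=0$, and otherwise to be the primitive of $\omega_1\int_p\omega_2\ldots\omega_r$ whose expansion at $0$, in powers of $z$ and $\log z$, has constant term zero. These integrals satisfy the shuffle relations. They are continuous multilinear functions of the forms, for uniform convergence near $p$ (of $z\omega_i$ near $0$).

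For a divisor $D=\sum n_a[a]$ of degree zero on $\Pro^1$, put $\omega_D=\sum n_a\,dz/(z-a)$, where $dz/(z-\infty)=0$. Then $\gamma_*\omega_D=\omega_{\gamma D}$ for all M\"obius transformations $\gamma$, and $L(D_1,\ldots,D_r;z)=\int_p\omega_{D_1}\ldots\omega_{D_r}$. For $a_i\neq0,\infty$ one has
\[
L(0^{n_r-1},a_r,\ldots,0^{n_1-1},a_1;z)=(-1)^r\,\Li_{n_1,\ldots,n_r}\Big(\frac{a_2}{a_1},\ldots,\frac{a_r}{a_{r-1}},\frac z{a_r}\Big)\ ,
\]
and every hyperlogarithm is a polynomial in these functions and $\log z$.

\subsection{Uniformization}
Let $a,b$ range over $\{\pm1,\ldots,\pm g\}$. A Schottky group $\Gamma$ is given by Jordan domains $U_a\subset\Pro^1$ with disjoint closures and smooth boundaries $C_a=\partial U_a$, and by M\"obius transformations $\tau_a=\tau_{-a}^{-1}$ which map $\Pro^1\setminus\overline U_{-a}$ onto $U_a$. It is freely generated by $\tau_1,\ldots,\tau_g$, and $|\gamma|$ is the length of the reduced word $\gamma$. The translates of $F=\Pro^1\setminus\bigcup U_a$ tile $\Omega$. If $\gamma$ begins with $\tau_a$ and $|\gamma|\geq2$, then $\gamma F\subset U_a$. The curves $C_a$ can be moved slightly, without changing the generators, so as to avoid any finite set of orbits.

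Fix lifts $\sigma_0=0,\sigma_1,\ldots,\sigma_m\in\Omega$ of the points of $\Sigma$. Let $N_n\subset\Omega^n$ be the preimage of $M_n$. It is a connected covering with group $\Gamma^n$. Its complement $\Delta_n$ is the locally finite union of the hypersurfaces $z_i=\gamma z_j$ $(i\neq j)$ and $z_i=\gamma\sigma_l$. Forgetting $z_n$ gives a fibration $N_n\to N_{n-1}$ with fiber
\begin{equation}\label{fiber}
\Omega_S=\Omega\setminus\Gamma S\ ,\qquad S=\{\sigma_0,\ldots,\sigma_m,z_1,\ldots,z_{n-1}\}\ .
\end{equation}
As basepoint we take a point with $0<z_n<\cdots<z_1$ real and small. Put $G=\pi_1(M_n)$ and $G_0=\pi_1(N_n)$.

\subsection{Unipotent functions}\label{sectunip}
Write $I$ for the augmentation ideal of a finitely generated group. A vector in a representation is \emph{unipotent} if it is killed by a power of $I$. Its translates then span a finite iterated extension of trivial representations. Sums and tensor products of unipotent vectors are unipotent. A vector is unipotent for a product of groups if it is so for each factor.

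A function $P:\Gamma\to\Q$ is \emph{polynomial} of degree $\leq d$ if its linear extension vanishes on $I^{d+1}$. The polynomial functions are the matrix coefficients of unipotent representations. They form an algebra $\Po$, which is stable under $P\mapsto P^*$ and $P\mapsto P^\delta$, where
\[
P^*(\gamma)=P(\gamma^{-1})\ ,\qquad P^\delta(\gamma)=P(\gamma\delta^{-1})\ .
\]
The degree of $P^\delta-P$ is smaller than that of $P$. A basis of $\Po$ is given by the coefficients of the Magnus expansion $\Gamma\to\Z\langle\!\langle x_1,\ldots,x_g\rangle\!\rangle$, $\tau_j\mapsto1+x_j$. In particular $P(\gamma)$ grows at most polynomially in $|\gamma|$.

We consider three algebras $\Ulog\subset\Ualg\subset\Usm$ of functions on the universal covering of $M_n$. The algebra $\Usm$ consists of the smooth functions which are unipotent under $G$. Such a function lies in $\Ualg$ if it is holomorphic and if, near each smooth point of the divisor $X^n\setminus M_n$ with local equation $s$, each branch is a polynomial in $\log s$ and $1/s$ with holomorphic coefficients. It lies in $\Ulog$ if $1/s$ is not needed.

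A homotopy invariant iterated integral of length $\leq r$, as a function of its endpoint, is killed by $I^{r+1}$ \cite{Ch}. It therefore lies in $\Usm$. If the forms are algebraic it lies in $\Ualg$, because it is holomorphic and is bounded in sectors by a power of $1/|s|$.

\begin{lem}\label{lemrigid}
A holomorphic one-form on $\Omega$ which is exact and $\Gamma$-unipotent is zero. The $G_0$-invariant elements of $\Ulog$ are constant.
\end{lem}
\begin{proof}
If the form were non-zero, the span of its translates would contain a non-zero invariant exact form. This would be a holomorphic differential on $X$ with no periods along $C_1,\ldots,C_g$, contrary to Riemann's bilinear relations.

A $G_0$-invariant element of $\Ulog$ is single-valued on $N_n$, so it involves no logarithms. It extends over the smooth points of $\Delta_n$, and then to $\Omega^n$ by Hartogs' theorem. Apply the first statement to its differential in each variable.
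\end{proof}

\section{Averaging differential forms}

\subsection{The transfer operator}
Let $B_a$ be the Hilbert space of square integrable holomorphic one-forms on $\Pro^1\setminus\overline U_a=\tau_aU_{-a}$. Define an operator $\Tr$ on $B=\bigoplus_aB_a$ by
\begin{equation}\label{transfer}
(\Tr\eta)_a=\tau_{a*}\Big(\sum_{b\neq-a}\eta_b\big|_{U_{-a}}\Big)\ .
\end{equation}
It is compact by Montel's theorem, since $U_{-a}$ is relatively compact in the domain of each $\eta_b$ which occurs. Hence $(1-u\Tr)^{-1}$ is meromorphic in $u\in\C$. Its poles form the discrete set $\mathcal R$ of those $u$ for which $1-u\Tr$ has a kernel.

\begin{lem}\label{lemenergy}
The set $\mathcal R$ does not meet $[-1,1]$. If the $C_a$ are circles, it does not meet the disc $|u|\leq1$.
\end{lem}
\begin{proof}
Let $\eta=u\Tr\eta$. Then $\eta_a$ is holomorphic near the closed disc $\Pro^1\setminus U_a$, so $\eta_a=df_a$ there. The function $f=\sum f_a$ is holomorphic near $F$, and $h_a=f-f_a$ is holomorphic near $\overline U_a$. The equation says that $f_a=u\,h_{-a}\circ\tau_a^{-1}$ up to a constant.

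Consider the Hermitian form $Q_a(\varphi,\psi)=-i\oint_{C_a}\varphi\,d\overline\psi$, which ignores additive constants, and write $Q_a(\varphi)=Q_a(\varphi,\varphi)$. By Stokes' theorem,
\[
i\int_Fdf\wedge d\overline f=\sum_aQ_a(f)\ .
\]
Fix $j>0$ and put $\varphi=h_j$, $\psi=h_{-j}\circ\tau_j^{-1}$. These are holomorphic on $\overline U_j$ and on $\Pro^1\setminus U_j$ respectively, so $Q_j(\varphi)\leq0\leq Q_j(\psi)$, again by Stokes' theorem. Near $C_j$ we have $f=\varphi+u\psi$ and $f\circ\tau_j^{-1}=u\varphi+\psi$ up to constants. Since $\tau_j$ maps $C_{-j}$ to $C_j$ with the orientation reversed,
\begin{align*}
Q_j(f)+Q_{-j}(f)&=Q_j(\varphi+u\psi)-Q_j(u\varphi+\psi)\\
&=(1-|u|^2)\big(Q_j(\varphi)-Q_j(\psi)\big)+2\,\Real\big((\overline u-u)Q_j(\varphi,\psi)\big)\ .
\end{align*}
The first term is $\leq0$ for $|u|\leq1$. The second vanishes if $u$ is real. It also vanishes if $C_j$ is a circle, because the restriction of $\overline\psi$ to $C_j$ then extends holomorphically to $U_j$. In both cases $df=0$ on $F$. Thus $\eta_a=-dh_a$ extends holomorphically to $\Pro^1$, and is zero.
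\end{proof}

\subsection{Analytic continuation}
For $P\in\Po$ and a divisor $D$ of degree zero on $\Omega$, consider
\begin{equation}\label{theta}
\Theta_u(P,D)=\sum_{\gamma\in\Gamma}u^{|\gamma|}P(\gamma)\,\omega_{\gamma D}\ .
\end{equation}

\begin{prop}\label{proptheta}
Let $z$ and the points of $D$ vary in a compact set $Z\subset\Omega$. After omitting finitely many terms, the series $(\ref{theta})$ converges absolutely and uniformly for each $|u|<1/(2g-1)$. It extends to a function which is holomorphic in $z$ and in the points of $D$, and meromorphic in $u\in\C$ with poles in $\mathcal R$.

Its value $\Theta(P,D)$ at $u=1$ is killed by $I^{d+1}$, where $d=\deg P$. For every cycle $c$ in $\Omega$ which avoids the orbits of the points of $D$,
\begin{equation}\label{periods}
\oint_c\Theta(P,D)=\sum_\gamma P(\gamma)\oint_c\omega_{\gamma D}\ ,
\end{equation}
and the sum on the right is finite.
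\end{prop}
\begin{proof}
Choose $l$ so that $Z$ is covered by the tiles $\gamma F$ with $|\gamma|\leq l-2$. Then $\gamma Z\subset U_a$ whenever $|\gamma|\geq l$ and $\gamma$ begins with $\tau_a$. A word $\gamma$ of length $\geq2l$ has a unique reduced factorization $\delta\gamma'$ with $|\delta|=l$. If $\gamma'$ begins with $\tau_a$, then $\delta^{-1}$ does not, and so
\begin{equation}\label{separate}
\gamma Z\subset\delta U_a\ ,\qquad Z\cap\delta\overline U_a=\emptyset\ .
\end{equation}
There are finitely many pairs $(\delta,a)$, so these $\omega_{\gamma D}$ are uniformly bounded on $Z$. As there are $2g(2g-1)^{k-1}$ words of length $k$, the first assertion follows.

Let $V=\C\Gamma/I^{d+1}$, so that $P$ is a linear form on $V$. Let $\Gamma$ act diagonally on $V$-valued forms. It suffices to treat the series $\Psi=\sum u^{|\gamma|}\gamma\cdot(1\otimes\omega_D)$. For $k\geq l$, let $\eta^{(k)}_a\in V\otimes B_a$ be the sum of the $\gamma\cdot(1\otimes\omega_D)$ over the words of length $k$ which begin with $\tau_a$. Then $\eta^{(k+1)}=\Tr_V\eta^{(k)}$, where $\Tr_V$ is given by (\ref{transfer}) with the diagonal action of $\tau_a$. The operator $\Tr_V$ is block triangular with diagonal blocks $\Tr$. Therefore
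\[
\Phi=\sum_{k\geq l}u^k\eta^{(k)}=u^l(1-u\Tr_V)^{-1}\eta^{(l)}
\]
is meromorphic in $u$ with poles in $\mathcal R$, and holomorphic in the points of $D$. The terms of $\Psi$ of length $\geq2l$ add up to the finite sum $u^l\sum_{(\delta,a)}\delta\cdot\Phi_a$. This gives the continuation, and $u=1$ is not a pole by lemma \ref{lemenergy}. By (\ref{separate}), each of these terms, and each $\delta\cdot\Phi_a$, is holomorphic on a simply connected domain containing $Z$. Taking $Z$ to contain $c$ proves (\ref{periods}).

The same argument continues the sum $\Psi_a$ over the words which begin with $\tau_a$. These sums satisfy $\Psi_a=u\,\tau_a\cdot(\Psi-\Psi_{-a})$. At $u=1$, the equations for $a$ and for $-a$ read
\[
\tau_a\cdot\Psi=\Psi_a+\tau_a\cdot\Psi_{-a}\ ,\qquad\Psi=\Psi_a+\tau_a\cdot\Psi_{-a}\ .
\]
Hence $\Psi$ is invariant at $u=1$, and its coordinates are killed by $I^{d+1}$.
\end{proof}

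By lemma \ref{lemrigid}, a unipotent form with simple poles is determined by its periods. So (\ref{periods}) shows that $\Theta(P,D)$ does not depend on the generators of $\Gamma$, and that
\begin{equation}\label{shift}
\Theta(P,\delta D)=\Theta(P^\delta,D)\qquad\text{for all }\delta\in\Gamma\ .
\end{equation}

\subsection{Description of the averaged forms}
Let $S\subset\Omega$ be a finite set of inequivalent points containing $0$. Its \emph{basic divisors} are
\[
[\tau_j0]-[0]\quad(1\leq j\leq g)\ ,\qquad[s]-[0]\quad(s\in S,\ s\neq0)\ .
\]
Their translates are the edges of a tree with vertex set $\Gamma S$. So they form a $\Z\Gamma$-basis of the module $\mathrm{Div}^0$ of divisors of degree zero on $\Gamma S$. For $c\in H_1(\Omega_S;\Z)$, put $\langle c,D\rangle=\frac1{2\pi i}\oint_c\omega_D\in\Z$.

\begin{lem}\label{lemhom}
There are classes $c_D$, indexed by the basic divisors, whose translates form a basis of $H_1(\Omega_S;\Z)$, and such that $\langle\gamma c_D,\gamma'D'\rangle$ is $1$ if $(\gamma,D)=(\gamma',D')$ and is $0$ otherwise.
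\end{lem}
\begin{proof}
Choose the $C_a$ to avoid $\Gamma S$. Every cycle lies in a finite connected union of tiles, which is a sphere with finitely many discs and points removed. So the homology is generated by the translates of $C_1,\ldots,C_g$ and by small loops around the punctures. The loops around the points of $\Gamma0$ are redundant, by the relation in each tile.

If $S\subset F$, take $C_j$ for $[\tau_j0]-[0]$, and a small loop around $s$ for $[s]-[0]$. The pairings follow from the residue theorem. In this case, therefore, the map $c\mapsto\big(D\mapsto\sum_\gamma\langle\gamma c,D\rangle\gamma\big)$ identifies $H_1(\Omega_S;\Z)$ with $\mathrm{Hom}_{\Z\Gamma}(\mathrm{Div}^0,\Z\Gamma)$. This statement depends only on $\Gamma S$. In general, take the basis dual to the basic divisors.
\end{proof}

\begin{prop}\label{propforms}
Every $\Gamma$-unipotent holomorphic one-form $\omega$ on $\Omega_S$, with at most simple poles on $\Gamma S$, is uniquely a sum $\sum_D\Theta(P_D,D)$ over the basic divisors, with $P_D\in\Po\otimes\C$. One has $\oint_{\gamma c_D}\omega=2\pi i\,P_D(\gamma)$.
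\end{prop}
\begin{proof}
The last formula is forced by (\ref{periods}) and lemma \ref{lemhom}. It defines polynomial functions $P_D$, because $\omega$ is unipotent. The form $\omega-\sum\Theta(P_D,D)$ then has no periods. So it is holomorphic and exact on $\Omega$, and it vanishes by lemma \ref{lemrigid}.
\end{proof}

\subsection{A divergent example}
One might hope that $\mathcal R$ always avoids the unit disc, so that the averages could always be summed by length. This fails even for the unweighted average of a logarithm.

\begin{prop}\label{propdiv}
For every $g\geq20$ there are a Schottky group with generators $\tau_a$, a divisor $D$, and a path $p$ in $\Omega$ avoiding the orbits of its points, such that the numbers $s_k=\sum_{|\gamma|=k}\int_p\omega_{\gamma D}$ satisfy $\limsup|s_k|^{1/k}>1$.
\end{prop}
\begin{proof}
Put $e_{\pm j}=\pm(j-\frac12)$. For $0<|w|<1$ define
\[
\tau_a(z)=e_a+\frac{\kappa}{z+e_a}\ ,\qquad\text{where }\ \kappa^{-1}=w+\frac3w\ .
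\]
We first check that these generate a Schottky group, using slanted strips as one does for groups with two parabolic generators (cf.\ \cite{LU}). The point $\kappa^{-1}=x+iy$ lies outside the ellipse $x^2+4y^2=16$. Since $(|\kappa|^{-1}+|y|)^2\geq x^2+4y^2$, it follows that $4|\kappa|<1+|\sin\arg\kappa|$. Choose $|\vartheta|\leq\pi/4$ such that $\kappa e^{-2i\vartheta}$ is purely imaginary, and put $h=\frac12\cos\vartheta$. Then $\cos2\vartheta=|\sin\arg\kappa|$, so $|\kappa|<2h^2$.

The strip $H=\{|\Real(ze^{-i\vartheta})|<h\}$ is disjoint from its non-zero integer translates. The involution $\iota(z)=\kappa/z$ maps $\Pro^1\setminus H$ into $H$. Indeed, if $z'=ze^{-i\vartheta}$ and $|\Real z'|\geq h$, then
\[
|\Real(\iota(z)e^{-i\vartheta})|=\frac{|\kappa|\,|\Imag z'|}{|z'|^2}\leq\frac{|\kappa|}{2h}<h\ .
\]
Choose a smooth Jordan domain $U$ which contains $\iota(\Pro^1\setminus H)$ and is relatively compact in $H$. Then $U'=\iota(\Pro^1\setminus\overline U)$ is also relatively compact in $H$. The domains $U_{-j}=e_{-j}+U$ and $U_j=e_j+U'$ have the required properties.

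Take $D=[g+3]-[\infty]$ and the segment $p=[g+1,g+2]$. Both lie in $F$, and $p$ is at distance $\geq1/\sqrt2$ from every $U_a$. So for $k\geq1$ the function $s_k(w)$ is holomorphic on $|w|<1$ and bounded by $3(2g)^k$. For a reduced word $\gamma=\tau_{a_1}\cdots\tau_{a_k}$ and $w\to0$, the points $\gamma(g+3)$ and $\gamma\infty$ tend to $e_{a_1}$, and their difference is
\[
\frac{\kappa}{g+3+e_{a_k}}\ \prod_{i=1}^{k-1}\frac{-\kappa}{(e_{a_i}+e_{a_{i+1}})^2}\ \big(1+O(w)\big)\ .
\]
Let $K$ be the symmetric matrix with entries $(e_a+e_b)^{-2}$ for $b\neq-a$, and $0$ for $b=-a$. It follows that
\[
s_k(w)=\pm m_k\,(w/3)^k+O(w^{k+1})\ ,\qquad m_k={}^t\alpha\,K^{k-1}\beta\ ,
\]
for fixed vectors $\alpha,\beta$ with positive entries. Thus $m_k^{1/k}$ tends to the spectral radius $\lambda$ of $K$, which is at least the mean of its row sums:
\[
\lambda\geq2\sum_{d=1}^{2g-1}\Big(1-\frac d{2g}\Big)\frac1{d^2}\ .
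\]
The right-hand side increases with $g$. For $g=20$ it exceeds $2(1.619-4.26/40)>3$.

Fix $\rho$ with $3/\lambda<\rho<1$. By Jensen's inequality, the mean of $\frac1k\log|s_k|$ on $|w|=\rho$ is at least $\log(\rho\lambda/3)+o(1)$. These functions are uniformly bounded above. By Fatou's lemma, $\limsup\frac1k\log|s_k(w)|>0$ for some $w$ on that circle.
\end{proof}

The bound on $g$ has not been optimized, and we do not decide whether such examples exist for $2\leq g<20$.

\section{Multiple Schottky polylogarithms}

\subsection{Definition}
Let $P_1,\ldots,P_r\in\Po$, and let $D_1,\ldots,D_r$ be divisors of degree zero on $\Omega$. Let $p$ be a path in $\Omega$ from $0$ to $z$, as in \S\ref{sectpoly}, which avoids the orbits of their points except possibly at its initial point. It fixes a branch of every term of (\ref{average}).

\begin{thm}\label{thmconv}
For every Schottky group, the series $(\ref{average})$ converges absolutely for $|u|<1/(2g-1)$. It extends meromorphically to $u\in\C$, with poles in $\mathcal R$, and so with no pole on $[-1,1]$. Its value at $u=1$ is
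\begin{equation}\label{Edef}
E=\int_p\Theta(P_1,D_1)\ldots\Theta(P_r,D_r)\ .
\end{equation}
If $t_k$ is the coefficient of $u^k$ in $(\ref{average})$, then
\begin{equation}\label{lindelof}
E=\lim_{\varepsilon\to0^+}\ \sum_{k\geq0}k^{-\varepsilon k}\,t_k\qquad(0^0=1)\ .
\end{equation}
If the $C_a$ are circles, then $t_k$ decays exponentially and $E=\sum t_k$.
\end{thm}
\begin{proof}
By multilinearity and continuity, (\ref{average}) is the iterated integral along $p$ of the forms $\Theta_u(P_i,D_i)$. Everything except (\ref{lindelof}) now follows from proposition \ref{proptheta} and lemma \ref{lemenergy}.

Lindel\"of's theorem \cite[Theorem 32]{Ha} states that the entire functions $\phi_\varepsilon(x)=\sum k^{-\varepsilon k}x^k$ tend to $1/(1-x)$ uniformly on compact subsets of $\C\setminus[1,\infty)$. Let $E(u)$ be the continuation of (\ref{average}). The sum in (\ref{lindelof}) equals $\frac1{2\pi i}\oint E(u)\phi_\varepsilon(1/u)\,du/u$, taken along a contour which closely surrounds $[0,1]$. This tends to $E(1)$ by Cauchy's formula.
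\end{proof}

Whenever (\ref{average}) converges absolutely at $u=1$, its sum is $E$, by Abel's theorem.

Now take $S$ as in (\ref{fiber}), and write $z=z_n$. Let $W_n$ be the $\Q$-vector space spanned by the $\Theta(P,D)$, for $P\in\Po$ and $D$ a basic divisor. Its elements are forms in $z$ which depend on $(z_1,\ldots,z_{n-1})\in N_{n-1}$. By proposition \ref{propforms}, it is a direct sum of $g+m+n-1$ copies of $\Po$. By (\ref{shift}), it contains $\Theta(P,D)$ for all $D\in\mathrm{Div}^0$.

\begin{defn}
For $w$ in the tensor algebra $T(W_n)$, the \emph{multiple Schottky polylogarithm} $E_w(z_1,\ldots,z_n)$ is $\int_0^{z_n}w$, taken along the straight path when $(z_1,\ldots,z_n)$ is near the basepoint. Let $\Ho_n$ be the $\Q$-span of the products
\begin{equation}\label{products}
E_{w_1}(z_1)\,E_{w_2}(z_1,z_2)\cdots E_{w_n}(z_1,\ldots,z_n)\ ,\qquad w_k\in T(W_k)\ .
\end{equation}
\end{defn}

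By the shuffle relations, $\Ho_n$ is an algebra. One continues $E_w$ along a path in $N_n$ by dragging the path of integration. So it is a multivalued holomorphic function, and each of its branches is a finite sum of averages (\ref{average}).

\subsection{Differential forms on $N_n$}
Let $A_n$ be the $\Q$-vector space of closed holomorphic one-forms on $N_n$ which are $\Gamma^n$-unipotent, have at most simple poles along $\Delta_n$, and have periods in $2\pi i\,\Q$. For $\omega=f\,dz\in W_n$, write
\[
\widehat\omega=dE_\omega=f\,dz+h\ ,
\]
where $h$ is a combination of $dz_1,\ldots,dz_{n-1}$.

\begin{lem}\label{lemhat}
The group $\Gamma^{n-1}$ preserves $W_n$, and every element of $W_n$ is unipotent for this action. The form $\widehat\omega$ lies in $A_n$, and $h$ vanishes at $z=0$. Locally on $\Omega^n$, the form $\widehat\omega$ is the sum of a holomorphic form and a linear combination, with constant coefficients, of forms $d\log s$, where $s$ is the equation of a component of $\Delta_n$.
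\end{lem}
\begin{proof}
Let $\omega=\Theta(P,D)$. If $D$ involves no $z_i$, then $h=0$ and everything follows from proposition \ref{proptheta}. So let $D=[y]-[0]$ with $y=z_i$. By (\ref{shift}),
\[
\Theta(P,[\delta y]-[0])=\Theta(P^\delta,[y]-[0])+\Theta(P,[\delta0]-[0])\ .
\]
The last term lies in $W_n$ and does not depend on $y$. By induction on $\deg P$, the form $\omega$ is unipotent in $y$. It is also unipotent in $z$, by proposition \ref{proptheta}.

We may differentiate the series for $E_\omega$ term by term. The differential of $L(\gamma y;z)=\log(1-z/\gamma y)$ with respect to $y$ is $\omega_{\gamma^{-1}([z]-[0])}(y)$. As $|\gamma^{-1}|=|\gamma|$, we obtain
\[
\widehat\omega=\Theta(P,[y]-[0])(z)+\Theta(P^*,[z]-[0])(y)\ .
\]
Both terms are unipotent in $y$ and $z$, and the second vanishes at $z=0$.

Finally, $\widehat\omega$ is the average of the forms $P(\gamma)\,d\log R_\gamma$, where $R_\gamma=\exp L(\gamma D;z)$ is a rational function whose divisor in $\Omega^n$ lies in $\Delta_n$. The local description follows from proposition \ref{proptheta}. Given a loop in $N_n$, (\ref{separate}) shows that $\log R_\gamma$ is single-valued along it for all but finitely many $\gamma$. So the periods lie in $2\pi i\,\Q$.
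\end{proof}

The next statement plays the role of Arnold's relations in genus zero and of the Fay identity in genus one.

\begin{prop}\label{propfay}
Let $\omega,\omega'\in W_n$, with $\widehat\omega=f\,dz+h$ and $\widehat\omega'=f'dz+h'$. There are finitely many $\theta_\alpha\in A_{n-1}$ and $\eta_\alpha=f_\alpha dz\in W_n$ such that
\begin{equation}\label{fay}
hf'-fh'=\sum_\alpha\theta_\alpha f_\alpha\ .
\end{equation}
\end{prop}
\begin{proof}
The two-form $\beta=\widehat\omega\wedge\widehat\omega'=(hf'-fh')\wedge dz+h\wedge h'$ is closed and unipotent. It has simple poles, by the local description in lemma \ref{lemhat}. Apply proposition \ref{propforms} on each fiber to the coefficient of each $dz_i$ in $(hf'-fh')\,dz$. The degrees of the resulting polynomials are bounded independently of the fiber, since $\beta$ is killed by a fixed power of $I$. This gives (\ref{fay}) with finitely many linearly independent $\eta_\alpha\in W_n$ and certain one-forms $\theta_\alpha$ on $N_{n-1}$. It remains to show that $\theta_\alpha\in A_{n-1}$.

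The tensor $\sum\theta_\alpha\otimes\eta_\alpha$ is determined by $\beta$, compatibly with the action of $\Gamma^{n-1}$, so it is unipotent. Contracting it with linear forms on a finite-dimensional submodule of $W_n$ shows that each $\theta_\alpha$ is unipotent.

By lemma \ref{lemhom}, a class $c\in H_1(\Omega_S;\Z)$ is determined by the integers $\langle c,\gamma D\rangle$. So these groups form a constant local system on $N_{n-1}$. Integrating $\beta$ along the fiber gives closed holomorphic forms
\[
\theta_c=\oint_c(hf'-fh')\,dz=\sum_\alpha\theta_\alpha\oint_c\eta_\alpha\ .
\]
The period maps of the $\eta_\alpha$ are linearly independent, and take constant values in $2\pi i\,\Q$. Hence each $\theta_\alpha$ is a rational combination of the forms $\theta_c/2\pi i$. We need only check that $\theta_c$ has periods in $(2\pi i)^2\Q$ and has simple poles.

Transport $c$ around a loop in $N_{n-1}$. Since its class returns to itself, the resulting two-chain can be closed up by a chain in one fiber, on which $\beta$ vanishes. The period of $\theta_c$ is, up to sign, the integral of $\beta$ over this two-cycle. It lies in $(2\pi i)^2\Q$, because $[\beta]$ is a cup product of two classes in $H^1(N_n;2\pi i\,\Q)$.

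Let $x$ be a smooth point of $\Delta_{n-1}$. Choose the $C_a$ to avoid the orbits of the $\sigma_l$ and of the coordinates of $x$. Near $x$, it suffices to treat the cases where $c$ is a translate of some $C_j$ or a small loop around a puncture. Along a translate of $C_j$, the functions $f,f'$ are holomorphic and $h,h'$ have at most simple poles on $\Delta_{n-1}$, so the same holds for $\theta_c$. A puncture corresponds to a component $H\cong\Omega^{n-1}$ of $\Delta_n$, along which $\widehat\omega,\widehat\omega'$ have constant residues $\kappa,\kappa'$. For the loop around it,
\[
\theta_c=\pm2\pi i\,(\kappa\,\widehat\omega'-\kappa'\,\widehat\omega)\big|_H\ .
\]
By lemma \ref{lemhat}, this is locally a holomorphic form plus a combination of logarithmic derivatives. So it has simple poles.
\end{proof}

\subsection{The differential equation}

\begin{thm}\label{thmdiff}
Let $\omega_1,\ldots,\omega_r\in W_n$. Let $\theta_{i,\alpha}\in A_{n-1}$ and $\eta_{i,\alpha}\in W_n$ be given by proposition \ref{propfay} for the pair $\omega_i,\omega_{i+1}$. Then
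\begin{equation}\label{diff}
dE_{\omega_1\ldots\omega_r}=\widehat\omega_1\,E_{\omega_2\ldots\omega_r}-\sum_{i=1}^{r-1}\sum_\alpha\theta_{i,\alpha}\,E_{\omega_1\ldots\omega_{i-1}\eta_{i,\alpha}\omega_{i+2}\ldots\omega_r}\ .
\end{equation}
Furthermore, $\Ho_n\subset\Ulog$.
\end{thm}
\begin{proof}
The $dz$ components of (\ref{diff}) agree, and the case $r=1$ is the definition of $\widehat\omega_1$. Let $d'$ be the differential in $z_1,\ldots,z_{n-1}$, and write $\widehat\omega_i=f_i\,dz+h_i$, so that $d'f_1=\partial_zh_1$. Let $\Xi$ be the left-hand side of (\ref{diff}) minus the right-hand side. Using (\ref{diff}) inductively for $d'E_{\omega_2\ldots\omega_r}$, the terms with $i\geq2$ cancel in $\partial_z\Xi$, and we are left with
\[
\partial_z\Xi=\Big(f_1h_2-h_1f_2+\sum_\alpha\theta_{1,\alpha}\,\frac{\eta_{1,\alpha}}{dz}\Big)E_{\omega_3\ldots\omega_r}=0\ .
\]
The constant term of $\Xi$ at $z=0$ is zero, because this holds for $E_w$ whenever $w$ is a non-empty word, and because $h_1$ vanishes there. Hence $\Xi=0$.

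For the last statement, suppose that $d\varphi=\sum\theta_i\varphi_i$ with $\theta_i\in A_n$ and $\varphi_i\in\Ulog$. We claim that $\varphi\in\Ulog$. Indeed $d\varphi$ is killed by some $I^d$, so $\varphi$ is killed by $I^{d+1}$. Near a smooth boundary point, $s\,\partial_s\varphi$ is a polynomial in $\log s$ with holomorphic coefficients, and integration in $s$ shows that $\varphi$ is one too. By (\ref{diff}) and induction on the length, every $E_w$ lies in $\Ulog$. The same argument applies to the words in $W_k$ for $k<n$, since $A_k\subset A_n$.
\end{proof}

\subsection{Examples}
The form $\frac1{2\pi i}\Theta(1,[\tau_j0]-[0])$ is the $j$-th normalized holomorphic differential on $X$, by (\ref{periods}). In depth one, theorem \ref{thmconv} thus gives the classical series for abelian integrals, on every curve. In depth two it writes the double integrals of holomorphic differentials as averages of $\Li_{1,1}$. Enriquez's kernels \cite{En} are unipotent forms on $\Omega$ with simple poles, so by proposition \ref{propforms} they too are averages on every curve.

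For $g=1$, use the coordinate $t=e^{2\pi i\xi}$ on $\Omega=\C^\times$. Then $\Po$ is the ring of polynomials in the exponent $k$ of $q^k$. If $F(\xi,\alpha)$ is the Kronecker function, its expansion in \cite[\S7.2]{BL} gives
\[
\sum_{k\in\Z}e^{-2\pi ik\alpha}\,\omega_{[q^kt_1]-[q^kt_2]}=\big(F(\xi-\xi_1,\alpha)-F(\xi-\xi_2,\alpha)\big)\,d\xi\ .
\]
The poles at $\alpha=0$ cancel, and the coefficients of the powers of $2\pi i\alpha$ span the forms $\Theta(P,[t_1]-[t_2])$. This is why no polar part has to be removed from (\ref{average}).

\section{Iterated integrals on $M_n$}

\subsection{Comparison theorem}

\begin{thm}\label{thmcomp}
Let $\U\subset\Usm$ be a complex subspace which is stable under $G$ and under multiplication by $\Ho_n$. Then multiplication by the products $(\ref{products})$ gives an isomorphism
\[
\U^{G_0}\otimes_\Q T(W_1)\otimes_\Q\cdots\otimes_\Q T(W_n)\overset\sim\longrightarrow\U\ .
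\]
As the $w_k$ run through bases of the $T(W_k)$, these products are linearly independent over the ring of all functions on $N_n$.
\end{thm}
\begin{proof}
Let $G_k$ be the kernel of $\pi_1(N_n)\to\pi_1(N_k)$. These are normal subgroups of $G$, and $G_n=1$. It suffices to show that
\begin{equation}\label{step}
\U^{G_{k-1}}\otimes_\Q T(W_k)\longrightarrow\U^{G_k}\ ,\qquad f\otimes w\mapsto fE_w
\end{equation}
is bijective for each $k$. Let $\Omega_S$ be the fiber of $N_k\to N_{k-1}$ through the basepoint. The group $\pi_1(\Omega_S)$ maps onto $G_{k-1}/G_k$. So it acts on $\U^{G_k}$, with invariants $\U^{G_{k-1}}$. Let $J$ be its augmentation ideal. Every $f\in\U^{G_k}$ satisfies $J^{r+1}f=0$ for some $r$. For such an $r$, put
\[
\mu_r(f)(c_1,\ldots,c_r)=(c_1-1)\cdots(c_r-1)f\ .
\]
This is a multilinear function on $H_1(\Omega_S;\Z)$ with values in $\U^{G_{k-1}}$. It vanishes if and only if $J^rf=0$. By the formula for the composition of paths \cite{Ch}, $J^{r+1}$ kills $E_{\omega_1\ldots\omega_r}$, and
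\begin{equation}\label{symbol}
\mu_r(E_{\omega_1\ldots\omega_r})(c_1,\ldots,c_r)=\oint_{c_1}\omega_1\ \cdots\ \oint_{c_r}\omega_r\ .
\end{equation}

\emph{Injectivity.} Suppose that $\sum f_wE_w=0$, where $w$ runs through words of length $\leq r$ in a basis of $W_k$, and the $f_w$ are $G_{k-1}$-invariant. Apply $\mu_r$. The period maps of a basis of $W_k$ are linearly independent by proposition \ref{propforms}, so (\ref{symbol}) gives $f_w=0$ for all $w$ of length $r$. By descending induction all the $f_w$ vanish. Only their invariance was used, so this also proves the last assertion of the theorem.

\emph{Surjectivity.} Let $J^{r+1}f=0$ with $r\geq1$. Since $\Gamma$ is free, we can choose a section of $\pi_1(\Omega_S/\Gamma)\to\Gamma$, map it to $\pi_1(M_k)$, and lift the result to a homomorphism $\gamma\mapsto\widetilde\gamma$ from $\Gamma$ to $G$. If $c$ is a loop in $\Omega_S$, then $\widetilde\gamma c\widetilde\gamma^{-1}$ acts on $\U^{G_k}$ as a loop in the homology class $\gamma c$. The $G$-translates of $f$ span a finite-dimensional unipotent representation, in which the matrix entries of $\widetilde\gamma^{\pm1}$ are polynomial functions of $\gamma$. For basic divisors $D_1,\ldots,D_r$, we therefore have a finite expansion
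\[
\mu_r(f)(\gamma_1c_{D_1},\ldots,\gamma_rc_{D_r})=(2\pi i)^r\sum_\nu f_\nu\,P_{\nu,1}(\gamma_1)\cdots P_{\nu,r}(\gamma_r)\ ,
\]
with $f_\nu\in\U^{G_{k-1}}$ and $P_{\nu,i}\in\Po$. Let $f'$ be the sum of the functions
\[
f_\nu\,E_{\Theta(P_{\nu,1},D_1)\ldots\Theta(P_{\nu,r},D_r)}
\]
over all $D_1,\ldots,D_r$ and $\nu$. By (\ref{symbol}), lemma \ref{lemhom} and proposition \ref{propforms}, we have $\mu_r(f')=\mu_r(f)$. Thus $J^r(f-f')=0$, and we conclude by induction on $r$.
\end{proof}

\begin{cor}\label{corlog}
One has $\Ulog=\Ho_n\otimes_\Q\C$. A basis is given by the products $(\ref{products})$ in which each $w_k$ is a word in the forms $\Theta(P,D)$, with $P$ a coefficient of the Magnus expansion and $D$ a basic divisor.
\end{cor}
\begin{proof}
By theorem \ref{thmdiff} we may take $\U=\Ulog$. Then $\U^{G_0}=\C$ by lemma \ref{lemrigid}.
\end{proof}

Grade $\Ho_n$ by the total length of the words. Let $V(A_n)\subset T(A_n)$ be the space of integrable words, that is, of tensors which give zero when any two adjacent factors are replaced by their wedge product.

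\begin{cor}\label{corbar}
Repeated differentiation gives an isomorphism $\Ho_n\cong V(A_n)$ over $\Q$.
\end{cor}
\begin{proof}
By (\ref{diff}) and the linear independence in theorem \ref{thmcomp}, the differential is a map $d:\Ho_n\to A_n\otimes_\Q\Ho_n$ of degree $-1$, with kernel $\Q$. Its iterates embed $\Ho_n$ in $T(A_n)$. The image is integrable because $d^2=0$.

Conversely, by induction on the length, an integrable word corresponds to a tensor $\sum\theta_i\otimes\varphi_i\in A_n\otimes\Ho_n$ for which $\sum\theta_i\varphi_i$ is closed. By the proof of theorem \ref{thmdiff}, this form has a primitive in $\Ulog=\Ho_n\otimes\C$. By the same proof and lemma \ref{lemrigid}, a form in $A_n$ is determined by its periods. Since these lie in $2\pi i\,\Q$, the space $A_n\otimes\C$ embeds in the space of forms. So our tensor lies in the image of $d\otimes\C$, and therefore in the image of $d$.
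\end{proof}

\subsection{All iterated integrals}
For $\omega\in W_1$ and an algebraic vector field $\partial$ on $Y$, the derivative $\partial E_\omega$ is a single-valued function on $N_1$. Let $\mathcal D$ be the set of all functions $(\partial E_\omega)(z_i)$, for $1\leq i\leq n$.

\begin{thm}\label{thmall}
Let $\mathcal O(M_n)$ be the ring of regular functions on $M_n$. Then
\[
\Ualg=\mathcal O(M_n)[\mathcal D]\otimes_\Q\Ho_n\ ,\qquad\Usm=C^\infty(M_n)[\mathcal D]\otimes_\Q\Ho_n\ .
\]
In particular, every homotopy invariant iterated integral of algebraic (resp.\ smooth) one-forms on $M_n$ lies in the first (resp.\ second) of these algebras.
\end{thm}
\begin{proof}
By theorem \ref{thmcomp}, we only have to describe the $G_0$-invariants, which clearly contain $\mathcal D$. Let $f$ be an invariant. It is a function on $N_n$, killed by $I^{d+1}$ in each variable for some $d$. Let $\mathcal V$ be the flat bundle on $X$ attached to the representation of $\Gamma$ on the complex polynomial functions of degree $\leq d$. The map $x\mapsto\big(\gamma\mapsto f(\gamma^{-1}x)\big)$, for $\gamma\in\Gamma^n$, is a section of $\mathcal V^{\boxtimes n}$ over $M_n$ which has $f$ as a coordinate. If $f\in\Ualg$, this section is meromorphic on $X^n$, and so is algebraic by GAGA.

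Let $K_X$ be the canonical bundle, and let $y\in Y$. Since $g\geq1$, Serre duality gives $H^1(X,K_X(\sigma_0-y))=0$. As $\mathcal V$ is an iterated extension of trivial line bundles, also $H^1(X,\mathcal V\otimes K_X(\sigma_0-y))=0$. Hence the global sections of $\mathcal V\otimes K_X(\sigma_0)$ span its fiber at every point of $Y$. Their coordinates lie in $W_1\otimes\C$, by proposition \ref{propforms}.

Contract these sections with finitely many vector fields which have no common zero on $Y$, and take external products. We obtain finitely many algebraic sections of $\mathcal V^{\boxtimes n}$, with coordinates in $\C[\mathcal D]$, which span every fiber over $M_n$. They generate the smooth sections by a partition of unity. They generate the algebraic sections because $M_n$ is affine.
\end{proof}

When $g=1$, the ring $\Usm^{G_0}$ is also the polynomial ring over $C^\infty(M_n)$ in the functions $\log|t_i|/\log|q|$. Theorem \ref{thmcomp} then takes the form given in \cite{BL}.

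\subsection{Periods}
Suppose that $X$ and the points of $\Sigma$ are defined over a subfield $\kk\subset\C$. Since $M_n$ is affine, the periods of its unipotent fundamental groupoid between $x,x'\in M_n(\kk)$ are the values, along paths from $x$ to $x'$, of the homotopy invariant iterated integrals of algebraic forms defined over $\kk$.

For $n=1$ we also allow tangential basepoints. Let $\mathcal B\subset X(\kk)$ contain $\Sigma$. Choose a $\kk$-rational local parameter $s_x$ at each $x\in\mathcal B$, and scale $z$ so that $ds_{\sigma_0}/dz=1$ at $0$. Iterated integrals between points of $\mathcal B$ are regularized by taking constant terms in $s_x$ and $\log s_x$, as in \S\ref{sectpoly}. Let $\Pi$ be the field generated over $\kk(2\pi i)$ by these integrals, for all algebraic forms on $Y$ defined over $\kk$.

\begin{thm}\label{thmperiods}
(i) The periods of $M_n$ between $x$ and $x'$ lie in the field $\Lambda$ generated over $\kk$ by the Taylor coefficients at $x$ and $x'$, in $\kk$-rational coordinates, of the branches of the functions in $\Ho_n$.

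(ii) The field $\Pi$ is equal to the field generated over $\kk$ by the coefficients of the expansions in $s_x$ and $\log s_x$, for $x\in\mathcal B$, of the branches of the functions in $\Ho_1$.
\end{thm}
\begin{proof}
The regular functions on $M_n$ and the vector fields on $Y$ are spanned by those defined over $\kk$. By theorem \ref{thmall}, $\Ualg$ therefore has a basis of functions all of whose branches have Taylor coefficients in $\Lambda$ at $x$ and $x'$. An iterated integral from $x$ which is defined over $\kk$ has Taylor coefficients in $\kk$ at $x$. By linear algebra, its coordinates in our basis lie in $\Lambda$. Continuing it to $x'$ proves (i). The same argument shows that $\Pi$ is contained in the field described in (ii), which contains $2\pi i$ by (\ref{symbol}).

For the converse, let $\U_\Pi\subset\Ualg$ be the $\Pi$-algebra of functions all of whose branches have expansions over $\Pi$ at all points of $\mathcal B$. By induction on the length, it contains the regularized iterated integrals from $\sigma_0$ of forms defined over $\kk$. These span $\Ualg$ over $\C$, because on an affine curve the unipotent functions of moderate growth are exactly the linear combinations of iterated integrals of algebraic forms \cite[Theorem C]{EZ}. Elements of $\U_\Pi$ which are independent over $\Pi$ are independent over $\C$. Hence $\Ualg=\U_\Pi\otimes_\Pi\C$, and $\U_\Pi$ is the $\Pi$-span of those integrals. In particular, it is stable under $f\mapsto\int_0^zf\eta$ for every form $\eta$ defined over $\kk$.

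Let $\omega\in W_1$. By lemma \ref{lemrigid}, $E_\omega$ is the only $f\in\Ualg$ with the following properties: no branch involves negative powers of any $s_x$; the constant term at $0$ vanishes; and $(c-1)f=\oint_c\omega\in2\pi i\,\Q$ for all $c\in G_0$. These are linear equations over $\Pi$, so $E_\omega\in\U_\Pi$. Thus $\omega=dE_\omega$ is a combination, with coefficients in $\U_\Pi$, of forms defined over $\kk$. By induction on the length, $E_w\in\U_\Pi$ for every word $w$.
\end{proof}

\subsection{Curves without punctures}
The assumption $\Sigma\neq\emptyset$ only serves to provide a basepoint. The configuration space of the compact curve $X$ contains $M_n$, for $\Sigma$ a single point, as a dense open subset. Restriction preserves iterated integrals, unipotence and logarithmic singularities. So corollary \ref{corlog} and theorem \ref{thmall} express these functions by averages as well.

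\end{document}
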